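\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\Pone{{\PP^1}}
\newcommand\Ptwo{{\PP^2}}
\newcommand\dd{\mathrm{d}}
\newcommand\CC{\mathcal{C}}
\newcommand{\tS}{{\widetilde S}}
\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bE{\mathbf{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{Vol}
\newcommand\Ceff{{\Lambda_\mathrm{eff}}}
\newcommand\Cdual{{\Lambda_\mathrm{eff}^\vee}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Peyre's constant $\alpha$ from a single simplex]
{Peyre's constant $\alpha$ for Del Pezzo surfaces from a single simplex}
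\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Derenthal's recursive formula for the
  constant $\alpha$ of split smooth Del Pezzo surfaces, and of his
  description of their nef cones. A Weyl chamber cuts a unimodular
  simplicial cone out of the nef cone. This gives $\alpha$ in closed
  form, and the recursion becomes the orbit-stabilizer formula. The
  generators of the effective cone need not be known in advance. The
  argument also covers singular Del Pezzo surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth Del Pezzo surface is a smooth projective surface $S$ whose
anticanonical class $-K_S$ is ample. The split ones over $\QQ$ are
$\Ptwo$, $\Pone \times \Pone$, and the surfaces $S_r$ obtained by
blowing up $r$ rational points of $\Ptwo$ in general position, where
$1 \le r \le 8$.

The pull-back $H$ of a line and the exceptional divisors
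$E_1, \dots, E_r$ are a basis of $\Pic(S_r)$ in which the
\emph{intersection form} $(\cdot,\cdot)$ is diagonal, with entries
$1,-1,\dots,-1$. We write
\[-K_r := -K_{S_r} = 3H-E_1-\dots-E_r,\]
so that $(K_r,K_r) = 9-r$. By a \emph{curve} we mean a prime divisor,
or its class. A \emph{$(-n)$-curve} is a curve of self-intersection
$-n$, and $N_r$ denotes the number of $(-1)$-curves on $S_r$. The
curves on $S$ generate the \emph{effective cone}
$\Ceff(S) \subset \Pic(S)_\RR$, whose dual is the \emph{nef cone}
$\Cdual(S)$. The \emph{degree} of a class $x$ is
$\deg x := (-K_S,x)$.

Manin's conjecture \cite{FMT} predicts that, away from the
$(-1)$-curves, the number of rational points of anticanonical height
at most $B$ on $S_r$ is asymptotic to $c \cdot B (\log B)^r$. In
Peyre's interpretation \cite{Peyre} of $c$, one factor measures the
size of the nef cone:

\begin{definition}\label{def:alpha}
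  Let $\dd\mathbf{y}$ be the Lebesgue measure on $\Pic(S)_\RR$ for
  which $\Pic(S)$ has covolume $1$. Equip the hyperplane $\deg = 1$
  with the measure $\dd\mathbf{x}$ determined by
  $\dd\mathbf{x} \wedge \dd(\deg) = \dd\mathbf{y}$. Then
  \[\alpha(S) := \vol\{x \in \Cdual(S) \mid \deg x = 1\}.\]
\end{definition}

Derenthal \cite{Der} determined $\alpha(S_r)$ by a recursion in
$r$. His proof starts from the theorem that the $(-1)$-curves generate
$\Ceff(S_r)$ \cite{BP} and from the transitivity of a Weyl group on
these curves. He identifies the facets of the nef cone by means of
relations between $(-1)$-curves, and then cuts the polytope of
Definition~\ref{def:alpha} into pyramids over its facets. Derenthal,
Joyce and Teitler \cite[Section~4]{DJT} simplified the identification
of the facets by contracting the $(-1)$-curves. Their proof, like that
of Bauer and Schmitz \cite[Theorem~1]{BS}, applies to more general
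surfaces, but still rests on the generators of the effective cone and
on a sum over facets.

\medskip

In this note, we compute the volume of one simplex instead. Let
\[R_r := \{\rho \in \Pic(S_r) \mid (\rho,\rho) = -2,\ \deg \rho = 0\}\]
be the set of \emph{roots}, and let $W_r$ be the \emph{Weyl group},
generated by the reflections $s_\rho(x) = x + (x,\rho)\rho$ for
$\rho \in R_r$. For $r \ge 3$, let $\Sigma_r$ be the cone generated by
\begin{gather*}
  D_0 = H, \qquad D_1 = H-E_1, \qquad D_2 = 2H-E_1-E_2,\\
  D_i = 3H-E_1-\dots-E_i \quad (3 \le i \le r).
\end{gather*}
The degrees $d_i := \deg D_i$ do not depend on $r$: we have
\[(d_0,\dots,d_8) = (3,2,4,6,5,4,3,2,1).\]

\begin{theorem}\label{thm:simplex}
  For $3 \le r \le 8$, the cone $\Sigma_r$ is a fundamental domain for
  the action of $W_r$ on $\Cdual(S_r)$, and
  \begin{equation}\label{eq:closed}
    \alpha(S_r) = \frac{\#W_r}{r! \cdot d_0 d_1 \cdots d_r}.
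  \end{equation}
\end{theorem}

The proof uses only Riemann--Roch, adjunction, and the textbook
description of a fundamental domain of a finite reflection group. The
two main results of \cite{Der}, which are Theorems~3 and~4 there as
well, then follow in a few lines each. The generation and transitivity
statements quoted above are obtained along the way.

\begin{theorem}[Derenthal]\label{thm:cone}
  For $3 \le r \le 8$, the cone $\Cdual(S_r)$ is polyhedral with
  exactly $N_r$ facets (faces of codimension one). These form a single
  $W_r$-orbit, and all are isomorphic to $\Cdual(S_{r-1})$. The class
  $-K_r$ is an interior point fixed by $W_r$.
\end{theorem}

\begin{theorem}[Derenthal]\label{thm:main}
  For $3 \le r \le 8$,
  \[\alpha(S_r) = \frac{N_r \cdot \alpha(S_{r-1})}{r \cdot (9-r)}.\]
  The remaining values are $\alpha(S_2) = 1/24$, $\alpha(S_1) = 1/6$,
  $\alpha(\Pone \times \Pone) = 1/4$, and $\alpha(\Ptwo) = 1/3$.
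\end{theorem}

For $\Ptwo$, the polytope is the single point $H/3$. The value $1$
stated in \cite{Der} results from giving this point mass $1$. The
measure of Definition~\ref{def:alpha} gives it mass $1/3$, in
agreement with \cite[Section~2]{DJT}. The values for $r \ge 3$ are
collected in Table~\ref{tab:smooth}.

\begin{table}[ht]
  \centering
  \[\begin{array}{|c||c|c|c|c|c|c|}
    \hline
    r & 3 & 4 & 5 & 6 & 7 & 8\\
    \hline\hline
    R_r & \bA_2 \times \bA_1 & \bA_4 & \bD_5 & \bE_6 & \bE_7 & \bE_8\\
    \hline
    \#W_r & 12 & 120 & 1920 & 51840 & 2903040 & 696729600\\
    \hline
    N_r & 6 & 10 & 16 & 27 & 56 & 240\\
    \hline
    d_0 \cdots d_r & 144 & 720 & 2880 & 8640 & 17280 & 17280\\
    \hline
    \alpha(S_r) & 1/72 & 1/144 & 1/180 & 1/120 & 1/30 & 1\\
    \hline
  \end{array}\]
  \caption{The closed formula}
  \label{tab:smooth}
\end{table}

The cone $\Sigma_r$ is not new. Its elements are the \emph{standard}
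classes in the theory of plane linear systems, where reduction to
standard form by $W_r$ is classical; see Harbourne \cite{Har} and
\cite[Section~2]{LUV}. In symplectic topology, it is known as the
fundamental domain of \emph{reduced} classes \cite{KK,LL}. Testa
\cite[Corollary~2.5]{Tes} obtains a closely related decomposition of
nef classes by successive contractions, and for $r=4$, the $120$
translates of $\Sigma_4$ appear in \cite[Section~1.1]{BFG}. The
analogous factor $\#W_r$ between hyperbolic volumes is observed
numerically in \cite[Section~4.3]{Field}.

The idea of cutting the polytope of Definition~\ref{def:alpha} along
Weyl chambers is due to Derenthal, Joyce and Teitler
\cite[Theorem~1.3]{DJT}. They use it, after determining the effective
cones, to deduce the singular values of $\alpha$ from the smooth
ones. Our point is that the chambers of the full group $W_r$ give the
smooth values directly. In Section~\ref{sec:singular}, we also recover
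their theorem, and with it the values of $\alpha$ for singular
surfaces computed in \cite[Section~3]{Der}. For non-split surfaces,
which we do not treat, see \cite{DEJ}.

\section{Smooth Del Pezzo surfaces}\label{sec:smooth}

For a split surface, the Picard group, the effective classes and the
$(-1)$-curves are the same over $\QQ$ and over $\overline\QQ$, so we
work over $\overline\QQ$.

As $(K_r,K_r) > 0$, the intersection form is negative definite on
$K_r^\perp$. The group $W_r$ preserves the lattice $\Pic(S_r)$, the
intersection form and $K_r$. Hence it is finite, and it preserves the
measure of Definition~\ref{def:alpha}. We begin with three standard
facts.

\begin{lemma}\label{lem:chamber}
  Let $\Delta \subset R_r$ be linearly independent, with
  $(\rho,\rho') \ge 0$ for distinct $\rho,\rho' \in \Delta$. Let
  $W_\Delta$ be the Weyl group of the root system
  $R_r \cap \ZZ\Delta$, and
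  \[\CC_\Delta := \{x \in \Pic(S_r)_\RR \mid (x,\rho) \ge 0
  \text{ for all } \rho \in \Delta\}.\]
  Every $W_\Delta$-orbit meets $\CC_\Delta$ in exactly one point. The
  stabilizer of $x \in \CC_\Delta$ is generated by the $s_\rho$ with
  $\rho \in \Delta$ and $(x,\rho) = 0$.
\end{lemma}

In particular, the $s_\rho$ with $\rho \in \Delta$ generate $W_\Delta$
(take $x=0$), and the translates of $\CC_\Delta$ overlap only in the
hyperplanes orthogonal to roots.

\begin{proof}
  This holds for any simple system of a finite reflection group
  \cite[Theorem~1.12]{Hum}; here the group acts on the Euclidean space
  $K_r^\perp$ and trivially on $\RR K_r$. To see that $\Delta$ is a
  simple system, write a root in $\ZZ\Delta$ as $a-b$, where $a$ and
  $b$ are non-negative integral combinations of disjoint subsets of
  $\Delta$. Then $(a,b) \ge 0$, so $(a,a)+(b,b) \ge -2$. Since
  $\ZZ\Delta$ is even and negative definite, $a=0$ or $b=0$.
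\end{proof}

\begin{lemma}\label{lem:invariance}
  The group $W_r$ preserves $\Cdual(S_r)$ and permutes the
  $(-1)$-curves.
\end{lemma}

\begin{proof}
  We use the usual Riemann--Roch argument (compare
  \cite[Chapter~IV]{Man}). Let $C$ be a curve and $w \in W_r$. By
  Riemann--Roch and adjunction,
  \[\chi(wC) = 1 + \tfrac12 (C,C-K_r) = p_a(C) + \deg C > 0.\]
  Moreover, $h^2(wC) = h^0(K_r-wC) = 0$ because $K_r-wC$ has negative
  degree. So $wC$ is effective. Therefore, $W_r$ preserves
  $\Ceff(S_r)$ and its dual.

  If $(C,C) = -1$, then $\deg C = 1-2p_a(C)$ is positive, hence equal
  to $1$. Thus $wC$ is effective of degree $1$, and is a curve since
  $-K_r$ is ample.
\end{proof}

\begin{lemma}\label{lem:volume}
  Let $B_0,\dots,B_n$ be a $\ZZ$-basis of $\Pic(S)$ with positive
  degrees $b_0,\dots,b_n$. The cone it generates meets the hyperplane
  $\deg = 1$ in a simplex of volume $1/(n! \cdot b_0 \cdots b_n)$.
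\end{lemma}

\begin{proof}
  In the coordinates $x = \sum t_i B_i/b_i$, the simplex is given by
  $t_i \ge 0$ and $t_0+\dots+t_n = 1$, and the measure is
  $\dd t_1 \cdots \dd t_n/(b_0 \cdots b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
  Let $\Delta$ consist of the roots
  \[\rho_0 = H-E_1-E_2-E_3, \qquad
  \rho_i = E_i-E_{i+1} \quad (1 \le i \le r-1).\]
  The matrix of intersection numbers of $D_0,\dots,D_r$ with
  $\rho_0,\dots,\rho_{r-1},E_r$ is the identity. So these two lists
  are dual $\ZZ$-bases of $\Pic(S_r)$, and
  \begin{equation}\label{eq:sigma}
    \Sigma_r = \{x \in \CC_\Delta \mid (x,E_r) \ge 0\}.
  \end{equation}
  Since $D_r = -K_r$, duality also shows that $\ZZ\Delta$ contains all
  roots. Distinct $\rho_i$ have intersection number $0$ or $1$, so
  Lemma~\ref{lem:chamber} applies, with $W_\Delta = W_r$.

  The $D_i$ are nef: $D_0$, $D_1$ and $D_2 = (H-E_1)+(H-E_2)$ have no
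  base points, and for $i \ge 3$, the class $D_i$ is the pull-back of
  the ample class $-K_i$ on $S_i$. Conversely, every nef class $x$
  satisfies $(x,E_r) \ge 0$. By \eqref{eq:sigma},
  \[\Sigma_r = \Cdual(S_r) \cap \CC_\Delta.\]
  By Lemmas~\ref{lem:chamber} and~\ref{lem:invariance}, this is a
  fundamental domain for $W_r$ on $\Cdual(S_r)$, and its $\#W_r$
  translates overlap only in finitely many linear hyperplanes. Now
  Lemma~\ref{lem:volume} gives \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
  Any $(-1)$-curve can be moved by $W_r$ to a $(-1)$-curve
  $E \in \CC_\Delta$. As $E$ is not nef, \eqref{eq:sigma} forces
  $(E,E_r) < 0$, that is, $E = E_r$. So the $(-1)$-curves form the
  orbit $W_r E_r$.

  If $(x,E) \ge 0$ for all $(-1)$-curves $E$, the same holds for the
  translate of $x$ in $\CC_\Delta$, which is then nef by
  \eqref{eq:sigma}. Hence $\Cdual(S_r)$ is defined by these $N_r$
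  inequalities. The $W_r$-invariant class $-K_r$ satisfies them
  strictly, and every facet is one of the cones
  $F_E := \Cdual(S_r) \cap E^\perp$, which $W_r$ permutes
  transitively.

  Pull-back identifies $\Pic(S_{r-1})_\RR$ with $E_r^\perp$, and by
  the projection formula, a class is nef if and only if its pull-back
  is. So $F_{E_r} \cong \Cdual(S_{r-1})$. This cone contains
  $D_0,\dots,D_{r-1}$ and thus spans $E_r^\perp$. By symmetry, each
  $F_E$ spans $E^\perp$, so the $F_E$ are $N_r$ distinct facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A basis of nef classes generates the nef cone if its dual basis
  consists of effective classes. Lemma~\ref{lem:volume} therefore
  gives the four initial values, where $L_1,L_2$ are the rulings of
  $\Pone \times \Pone$:
  \[\begin{array}{|c||c|c|c|c|}
    \hline
    S & \text{nef basis} & \text{dual basis} & \text{degrees} & \alpha\\
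    \hline\hline
    \Ptwo & H & H & 3 & 1/3\\
    \Pone \times \Pone & L_1,\, L_2 & L_2,\, L_1 & 2,2 & 1/4\\
    S_1 & H,\, H-E_1 & H-E_1,\, E_1 & 3,2 & 1/6\\
    S_2 & H,\, H-E_1,\, H-E_2 & H-E_1-E_2,\, E_1,\, E_2 & 3,2,2 & 1/24\\
    \hline
  \end{array}\]

  Let $r \ge 3$. We have seen that the orbit of $E_r$ has $N_r$
  elements. Since $E_r \in \CC_\Delta$, its stabilizer is generated by
  the reflections in the $\rho_i$ orthogonal to $E_r$
  (Lemma~\ref{lem:chamber}).

  For $r \ge 4$, these roots are $\rho_0,\dots,\rho_{r-2}$, and the
  stabilizer is $W_{r-1}$. Hence $\#W_r = N_r \cdot \#W_{r-1}$, and
  \eqref{eq:closed} gives
  \[\frac{\alpha(S_r)}{\alpha(S_{r-1})} = \frac{N_r}{r \cdot d_r}
  = \frac{N_r}{r \cdot (9-r)}.\]
  For $r=3$, only $\rho_1$ is orthogonal to $E_3$. Hence
  $\#W_3 = 2N_3$, and
  \[\alpha(S_3) = \frac{2N_3}{3! \cdot 144}
  = \frac{N_3 \cdot \alpha(S_2)}{3 \cdot 6}. \qedhere\]
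\end{proof}

\begin{remark}
  Formula \eqref{eq:closed} explains the value $\alpha(S_8) = 1$. The
  numbers $d_0,\dots,d_7$ are the coefficients of the highest root of
  $\bE_8$, and $d_8 = 1$. So this value expresses Weyl's formula
  $\#W_8 = 8! \cdot d_0 \cdots d_7$; see \cite[Section~4.9]{Hum}.
\end{remark}

\section{Singular Del Pezzo surfaces}\label{sec:singular}

Let $S$ be a split singular Del Pezzo surface with rational double
points. Then $\alpha(S)$ is defined on the minimal desingularization
$\tS$. The class $-K_\tS$ is nef, and the curves of degree $0$ are the
$(-2)$-curves, whose configuration is the Dynkin diagram of the
singularities of $S$.

If $\tS$ is the Hirzebruch surface $F_2$, with fiber $L$ and
$(-2)$-curve $C$, then the nef basis $L$, $C+2L$ is dual to $C$, $L$
and has degrees $2$, $4$. So $\alpha(S) = 1/8$. Otherwise, $\tS$
arises from $\Ptwo$ by $r$ successive blow-ups, with $2 \le r \le 8$.

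\begin{theorem}[Derenthal, Joyce, Teitler]\label{thm:singular}
  In the latter case, let $W$ be the Weyl group of the Dynkin diagram
  of the singularities of $S$. Then $\alpha(S) = \alpha(S_r)/\#W$.
\end{theorem}

\begin{proof}
  Using the total transforms of a line and of the exceptional
  divisors, we identify $\Pic(\tS)$ with $\Pic(S_r)$. This respects
  the intersection forms and the canonical classes. Let
  $\Delta \subset R_r$ be the set of $(-2)$-curves on $\tS$.

  Distinct elements of $\Delta$ intersect non-negatively. A linear
  relation among them can be written as $a=b$, where $a$ and $b$ are
  non-negative combinations of disjoint subsets of $\Delta$. Then
  $(a,a) = (a,b) \ge 0$, so $a=b=0$ in $K_r^\perp$, and intersecting
  with an ample class on $\tS$ shows that all coefficients
  vanish. Thus Lemma~\ref{lem:chamber} applies, with $W_\Delta = W$.

  As the anticanonical class is nef on both surfaces, the computation
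  in the proof of Lemma~\ref{lem:invariance} shows that the class of a
  curve of positive degree on either surface is effective on the
  other. The only remaining curves are those in $\Delta$. Therefore,
  \[\Cdual(\tS) = \Cdual(S_r) \cap \CC_\Delta.\]
  By Lemmas~\ref{lem:chamber} and~\ref{lem:invariance}, $\Cdual(S_r)$
  is the union of $\#W$ translates of this cone, which overlap only in
  finitely many linear hyperplanes.
\end{proof}

\begin{remark}
  This reproduces the values of $\alpha$ in the tables of
  \cite[Section~3]{Der}, with one exception. For cubic surfaces of
  type $2\bA_2+\bA_1$, we get $1/(120 \cdot 72) = 1/8640$, as in
  \cite{LeB}, rather than the listed $1/28800$.
\end{remark}

\begin{thebibliography}{FMT89}

\bibitem[BFG26]{BFG}
C.~Bernert, L.~Faisant, and J.~Glas.
\newblock Motivic counting of curves on split quintic del Pezzo surfaces.
\newblock arXiv:2603.27668, 2026.

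\bibitem[Bou26]{Field}
\newblock Bounds on the asymptotic growth of field spaces.
\newblock Preprint, arXiv:2612.13855, 2026.

\bibitem[BP04]{BP}
V.~V. Batyrev and O.~N. Popov.
\newblock The Cox ring of a del Pezzo surface.
\newblock In \emph{Arithmetic of higher-dimensional algebraic varieties},
Progr. Math. 226, pages 85--103. Birkh\"auser, 2004.

\bibitem[BS12]{BS}
T.~Bauer and D.~Schmitz.
\newblock Volumes of Zariski chambers.
\newblock arXiv:1205.3817, 2012.

\bibitem[DEJ14]{DEJ}
U.~Derenthal, A.-S. Elsenhans, and J.~Jahnel.
\newblock On the factor alpha in Peyre's constant.
\newblock \emph{Math. Comp.}, 83:965--977, 2014.

\bibitem[Der07]{Der}
U.~Derenthal.
\newblock On a constant arising in Manin's conjecture for Del Pezzo surfaces.
\newblock arXiv:math/0702549, February 2007.

\bibitem[DJT08]{DJT}
U.~Derenthal, M.~Joyce, and Z.~Teitler.
\newblock The nef cone volume of generalized Del Pezzo surfaces.
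\newblock \emph{Algebra Number Theory}, 2(2):157--182, 2008.

\bibitem[FMT89]{FMT}
J.~Franke, Yu.~I. Manin, and Yu.~Tschinkel.
\newblock Rational points of bounded height on Fano varieties.
\newblock \emph{Invent. Math.}, 95:421--435, 1989.

\bibitem[Har85]{Har}
B.~Harbourne.
\newblock Complete linear systems on rational surfaces.
\newblock \emph{Trans. Amer. Math. Soc.}, 289:213--226, 1985.

\bibitem[Hum90]{Hum}
J.~E. Humphreys.
\newblock \emph{Reflection groups and Coxeter groups}.
\newblock Cambridge University Press, 1990.

\bibitem[KK14]{KK}
Y.~Karshon and L.~Kessler.
\newblock Distinguishing symplectic blowups of the complex projective plane.
\newblock arXiv:1407.5312, 2014.

\bibitem[LB11]{LeB}
P.~Le~Boudec.
\newblock Manin's conjecture for a cubic surface with $2\bA_2+\bA_1$
singularity type.
\newblock arXiv:1105.3495, 2011.

\bibitem[LL16]{LL}
J.~Li and T.-J. Li.
\newblock Symplectic $(-2)$ spheres and the symplectomorphism group of small
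rational 4-manifolds, I.
\newblock arXiv:1611.07436, 2016.

\bibitem[LUV24]{LUV}
A.~Laface, L.~Ugaglia, and M.~Vilches.
\newblock Equivalent conjectures on blowing-ups of $\Ptwo$.
\newblock arXiv:2405.07716, 2024.

\bibitem[Man86]{Man}
Yu.~I. Manin.
\newblock \emph{Cubic forms}.
\newblock North-Holland, second edition, 1986.

\bibitem[Pey95]{Peyre}
E.~Peyre.
\newblock Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\newblock \emph{Duke Math. J.}, 79:101--218, 1995.

\bibitem[Tes06]{Tes}
D.~Testa.
\newblock The irreducibility of the spaces of rational curves on del Pezzo
surfaces.
\newblock arXiv:math/0609355, 2006.

\end{thebibliography}

\end{document}
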